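\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nz}{\mathbb N_0}
\newcommand{\rL}{\mathrm L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\tr}{^{\mathrm T}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Polynomial Sturm--Liouville systems of Jacobi type]{Polynomial Sturm--Liouville Systems of Jacobi Type\\ with Infinitely Many Missing Degrees}
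\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional orthogonal polynomials are complete families of polynomial eigenfunctions of a Sturm--Liouville problem that miss finitely many degrees. In this paper we remove the condition on the degrees, for all weights without an exponential factor at infinity. We extend the multi-parameter exceptional Legendre polynomials to families that miss infinitely many degrees and that no polynomial substitution reduces to exceptional ones. We then prove a Bochner-type theorem: every complete system in this class is a Darboux transform of the Jacobi operator written in a variable $z$, where $x=\phi(z)$ is a polynomial. Once trivial substitutions are removed, either the system is exceptional, or $\phi$ is a power, a Chebyshev polynomial or $1-2(z^l-1)^2$. Each of these cases occurs.
\end{abstract}

\maketitle

\section{Introduction and main results}

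Bochner's theorem \cite{Bo29} singles out the classical orthogonal polynomials among Sturm--Liouville systems with a polynomial eigenfunction of every degree. Exceptional orthogonal polynomials \cite{GKM09} are complete systems in which finitely many degrees are absent. Garc\'ia-Ferrero, G\'omez-Ullate and Milson proved that each of them is related to a classical system by finitely many Darboux transformations \cite{GFGM19}.

In \cite{GFGM21} the same authors constructed exceptional Legendre polynomials with any number of real parameters. They used confluent Darboux transformations, which had been applied earlier by Grandati and Quesne \cite{GQ15}. The construction was extended to Gegenbauer and Jacobi polynomials with integer exponents in the weight \cite{Du22,GFGMM22}, and exceptional Jacobi operators have since been classified \cite{GFGM24}.

All these results concern finitely many missing degrees. The notion of a polynomial Sturm--Liouville problem \cite{GKM10} makes sense without that restriction, and the purpose of this paper is to find out what the restriction excludes.

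\begin{defin}\label{def:PSL}
Let $I=(a,b)$ be an open real interval. Let $T=pD_z^2+qD_z+r$ have real rational coefficients without poles in $I$, with $p>0$ on $I$, and put $W=p^{-1}\exp\int q/p$. Real polynomials $\{y_n\}_{n\in\Nz}$ form a \emph{polynomial Sturm--Liouville system} if
\begin{enumerate}
\item[(i)] $Ty_n=-\lambda_ny_n$ for some constants $\lambda_n$;
\item[(ii)] $pW\Wr(y_i,y_j)\to0$ at $a$ and at $b$, for all $i,j$;
\item[(iii)] $\{y_n\}$ is an orthogonal basis of $\rL^2(I,W{\rm d}z)$.
\end{enumerate}
The system is of \emph{Jacobi type} if the rational function $W'/W$ vanishes at infinity.
\end{defin}

Condition (ii) says that the boundary conditions are separated. The coefficients of $T$ are rational as soon as there are three independent polynomial eigenfunctions \cite{GFGM19}. Jacobi type includes all algebraic weights and all exceptional Jacobi weights. We assume nothing about the degrees, and $p$ need not be a polynomial.

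A substitution such as $P_n(z+z^3)$ produces infinitely many missing degrees in a trivial way. The next definition sets such systems aside.

\begin{defin}
A system $\{y_n\}$ on $I$ is a \emph{pull-back} of a system $\{\hat y_n\}$ on $\hat I$ if $y_n=\sigma\cdot(\hat y_n\circ\chi)$, where $\sigma$ is rational and $\chi$ is a real polynomial that maps $I$ diffeomorphically onto $\hat I$. A system is \emph{primitive} if the ratios $y_i/y_j$ generate the field $\C(z)$.
\end{defin}

If a primitive system is a pull-back, then $\chi$ is affine. Hence a primitive system that misses infinitely many degrees is not a pull-back of an exceptional one. We construct such systems, and we prove that in the Jacobi type they still come from Darboux transformations.

The construction uses the double commutation formulas of \cite{AM80,GT96}, in the determinantal form of \cite{GFGM21}. For the converse, the algebraic method of \cite{GFGM19} is not available, because it rests on finite codimension. We use Carlson's theorem to compute Jost functions along complex paths. We then apply the Liouville argument familiar from uniqueness proofs in inverse spectral theory \cite{FY01}.

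\subsection{Notation and definitions}
For $\alpha,\beta>-1$ put $c=(\alpha+\beta+1)/2$, $w(x)=(1-x)^\alpha(1+x)^\beta$ and
\[
T_0=(1-x^2)D_x^2+\big(\beta-\alpha-(\alpha+\beta+2)x\big)D_x .
\]
The Jacobi polynomials $P_i=P_i^{(\alpha,\beta)}$ satisfy $T_0P_i=-i(i+2c)P_i$ \cite{Sz}, and we write $\nu_i=\int_{-1}^1P_i^2w\,{\rm d}x$. The degree of a rational function is the order of its pole at infinity. A half-integer is an element of $\frac12+\Z$, and denominators of rational numbers are taken in lowest terms.

\begin{defin}\label{def:objects}
Let $\bm=(m_1,\dots,m_N)$, $N\ge1$, have distinct entries in $\Nz$, and let $t_1,\dots,t_N$ be non-zero real numbers. Put
\[
R_{ij}(x)=\int_{-1}^xP_iP_jw,\qquad [\cG]_{jl}=\frac{\delta_{jl}}{t_j}+R_{m_jm_l},\qquad \tau=t_1\cdots t_N\det\cG .
\]
With the column vectors $\bP=(P_{m_j})_j$ and $\bR_i=(R_{im_j})_j$, define
\[
\pi_i=P_i-\bR_i\tr\cG^{-1}\bP,\qquad P_{\bm;i}=\tau\pi_i,\qquad i\in\Nz .
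\]
\end{defin}

\subsection{Main results}
The first theorem gives the new families. For $\alpha=\beta=0$ it reduces to the two main theorems of \cite{GFGM21}.

\begin{thm}\label{thm:fam}
Let $\beta\in\Nz$, let $\alpha>-1$ be rational with denominator $k$, and put $x=1-2z^k$. Then $\tau$ and $P_{\bm;i}$ are polynomials in $z$, with $\deg\tau=2k\sum_j(m_j+c)$ and
\[
\deg P_{\bm;i}=\begin{cases}\deg\tau+ki,& i\notin\bm,\\ \deg\tau-k(i+2c),& i\in\bm.\end{cases}
\]
They satisfy
\begin{equation}\label{eq:eigen}
T_0\pi_i+2\big((1-x^2)(\log\tau)_{xx}-x(\log\tau)_x\big)\pi_i=-i(i+2c)\pi_i .
\end{equation}
The polynomial $\tau$ has no zeros for $z\in[0,1]$ if and only if $1+t_j\nu_{m_j}>0$ for all $j$. In that case $\{P_{\bm;i}\}$ is a primitive polynomial Sturm--Liouville system of Jacobi type on $(0,1)$, and
\[
\int_{-1}^1\frac{P_{\bm;i}P_{\bm;i'}}{\tau^2}\,w\,{\rm d}x=\frac{\nu_i\,\delta_{ii'}}{1+\nu_i\sum_jt_j\delta_{im_j}} .
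\]
\end{thm}

For $k\ge2$ these families lie outside the classification in \cite{GFGM24}, even after a pull-back. The second theorem extends the Jacobi case of the Bochner-type theorem of \cite{GFGM19} to arbitrary degree sequences.

\begin{thm}\label{thm:bochner}
Let $\{y_n\}$ be a polynomial Sturm--Liouville system of Jacobi type. Then there are $\alpha,\beta>-1$, a real polynomial $\phi$ that maps $I$ diffeomorphically onto $(-1,1)$, constants $C_1>0$ and $C_2$, and a differential operator $L\ne0$ with coefficients in $\C(z)$, such that
\[
(C_1T+C_2)L=LT_0,\qquad x=\phi(z).
\]
All but finitely many $y_n$ are constant multiples of polynomials $L[P_i\circ\phi]$. With finitely many exceptions, the degrees form an arithmetic progression with difference $k=\deg\phi$.
\end{thm}

By \cite[Section 3]{GFGM19}, such an intertwining relation is a gauge equivalence or a finite chain of Darboux transformations with coefficients in $\C(z)$. The parameters $\alpha,\beta$ are read off at the endpoints, by \eqref{eq:alpha} below. The last theorem says exactly which substitutions $\phi$ are needed.

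\begin{thm}\label{thm:list}
Every polynomial Sturm--Liouville system of Jacobi type is a pull-back of a primitive one with the same parameters $\alpha,\beta$. A primitive system with $k=1$ is an exceptional (or classical) Jacobi family. For a primitive system with $k\ge2$, one of the following holds, after an affine change of $z$ and possibly the reflection $(x,\alpha,\beta)\mapsto(-x,\beta,\alpha)$.
\begin{enumerate}
\item[(P)] $\beta\in\Nz$, $\alpha$ is rational with denominator $k$, and $\phi=1-2z^k$.
\item[(G)] $\alpha$ is a half-integer, $2\beta\notin\Z$, and $\phi=1-2(z^l-1)^2$, where either $l=1$ or $\beta$ is rational with denominator $l$.
\item[(C)] $\alpha$ and $\beta$ are half-integers, and $\phi=\pm\cos(k\arccos z)$.
\end{enumerate}
Case {\rm(P)} occurs for every such pair $(\alpha,\beta)$, case {\rm(G)} for $l=1$ and every $l\ge3$, and case {\rm(C)} for every $k\ge2$.
\end{thm}

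In particular, if $\alpha$ and $\beta$ are both integers, as in the Legendre case, every system is a pull-back of an exceptional family. Weights with an exponential factor at infinity, such as the Hermite and Laguerre weights, are not treated in this paper.

The paper is organized as follows. Section~\ref{sec:fam} proves Theorem~\ref{thm:fam}. Section~\ref{sec:ends} determines the endpoint behaviour and the spectrum of an arbitrary system, and Section~\ref{sec:jost} proves Theorem~\ref{thm:bochner}. Section~\ref{sec:prim} derives the list in Theorem~\ref{thm:list}, and Section~\ref{sec:ex} gives examples of each case.

\section{Confluent Darboux transformations with a rational parameter}\label{sec:fam}

We begin with a test for primitivity.

\begin{lem}\label{lem:luroth}
The ratios of non-zero real polynomials $y_n$ of unbounded degree generate a field $\C(\chi)$, where $\chi$ is a real polynomial. In particular, $\deg\chi$ divides all differences $\deg y_i-\deg y_j$.
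\end{lem}

\begin{proof}
By L\"uroth's theorem there is a real rational generator $\chi$, and we may assume $\chi(\infty)=\infty$. Write $y_n/y_0=\hat u_n\circ\chi$. The $\hat u_n$ have poles of unbounded order at infinity. At a finite pole of $\chi$, the functions $y_n/y_0$ would have poles of unbounded order, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fam}]
\emph{Degrees.} Since $\beta\in\Nz$, the difference $\nu_i\delta_{ij}-R_{ij}$ is $(1-x)^{\alpha+1}$ times a polynomial in $x$. As $k(\alpha+1)$ is a positive integer, $R_{ij}$ is a polynomial in $z$. Hence so are $\tau$ and $P_{\bm;i}$. As $z\to\infty$,
\[
R_{ij}\sim Cz^{2kc}P_iP_j/(i+j+2c),
\]
with $C\neq0$ independent of $i,j$. The Cauchy matrix $\big(1/(m_j+m_l+2c)\big)$ is invertible, which gives $\deg\tau$. Let $(e_l)$ be the image of $(1,\dots,1)\tr$ under its inverse. Then
\[
1-\sum_l\frac{e_l}{i+m_l+2c}=\prod_j\frac{i-m_j}{i+m_j+2c},
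\]
because the left side vanishes at $i=m_1,\dots,m_N$. In particular every $e_l$ is non-zero. For $i\notin\bm$, this expression is the limit of $\pi_i/P_i$, so $\deg\pi_i=ki$. For $i=m_j$, the definition gives
\begin{equation}\label{eq:pim}
\pi_{m_j}=t_j^{-1}[\cG^{-1}\bP]_j\sim e_j/\big(t_jCz^{2kc}P_{m_j}\big).
\end{equation}
This proves the degree formula. The integers $k$ and $2kc$ are coprime, so Lemma~\ref{lem:luroth} gives primitivity.

\emph{Eigenvalue equation.} Put $x=-\cos\theta$ and $\bpsi=(w\sin\theta)^{1/2}\bP$, and let primes denote $D_\theta$. Then $\cG'=\bpsi\bpsi\tr$ and $\bpsi''=(V_0-\Lambda)\bpsi$, where $V_0$ is a scalar function and $\Lambda=\diag(m_j(m_j+2c))$. Green's formula gives
\[
\Lambda\cG-\cG\Lambda=\bpsi\bpsi'^{\,\mathrm T}-\bpsi'\bpsi\tr .
\]
Let $\bq=\cG^{-1}\bpsi$ and $v=\bpsi\tr\bq=(\log\tau)'$. Differentiating $\cG\bq=\bpsi$ twice and using this identity, we obtain
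\[
\cG\bq''+\bpsi\big(\bpsi\tr\bq'+\bpsi'^{\,\mathrm T}\bq+v'\big)=\cG(V_0-\Lambda)\bq .
\]
Thus $\bq''+2v'\bq=(V_0-\Lambda)\bq$. By \eqref{eq:pim}, this is \eqref{eq:eigen} for $i\in\bm$. For $i\notin\bm$, append $i$ to $\bm$ and let the new parameter tend to $0$.

\emph{Regularity.} The matrix $\cG(x_2)-\cG(x_1)$ is positive definite for $-1\le x_1<x_2\le1$. Hence the eigenvalues of $\cG$ increase strictly, from the numbers $1/t_j$ at $x=-1$ to the numbers $1/t_j+\nu_{m_j}$ at $x=1$. None of them meets $0$ if and only if $1/t_j+\nu_{m_j}<0$ whenever $t_j<0$. This is the stated condition.

\emph{Orthogonality and completeness.} Differentiation shows that
\[
\int_{-1}^x\pi_i\pi_{i'}w=R_{ii'}-\bR_i\tr\cG^{-1}\bR_{i'},
\]
and $x=1$ gives the orthogonality relation. The function $(1-x^2)w\Wr(\pi_i,\pi_{i'})$ vanishes at $x=-1$, and by \eqref{eq:eigen} its derivative is a constant multiple of $w\pi_i\pi_{i'}$. It therefore vanishes at $x=1$ too. Finally, $\pi_i=(1-K)P_i$, where
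\[
(Kf)(x)=\bP(x)\tr\cG(x)^{-1}\int_{-1}^x\bP fw .
\]
This is a Volterra operator with bounded kernel, so $1-K$ is invertible on $\rL^2(w\,{\rm d}x)$. Hence $\{\pi_i\}$ is complete.
\end{proof}

\section{Endpoints and spectrum}\label{sec:ends}

In this section and the next two, $\{y_n\}$ is an arbitrary polynomial Sturm--Liouville system of Jacobi type.

\begin{lem}\label{lem:basic}
The interval $I$ is bounded, $\deg p=2$, $\deg q\le1$ and $\deg r\le0$. The eigenvalues can be labelled so that $\lambda_0<\lambda_1<\cdots$. Then $\lambda_n=O(n^2)$, and $\lambda_n=\Sigma(\deg y_n)$ for a quadratic polynomial $\Sigma$ with positive leading coefficient. The polynomial $y_0$ has no zeros in $I$.
\end{lem}

\begin{proof}
The eigenvalues are distinct by (ii), and the degrees are unbounded. Put $d=\max(\deg p-2,\deg q-1,\deg r)$. Then $Tz^j=-\Sigma(j)z^{j+d}+\cdots$ at infinity, with a non-zero polynomial $\Sigma$. If $d>0$, then $\Sigma(\deg y_n)=0$ for all $n$. If $d<0$, then all $\lambda_n$ vanish. So $d=0$ and $\lambda_n=\Sigma(\deg y_n)$.

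Since $W'/W=(q-p')/p$ vanishes at infinity, $\deg q<\deg p$. As $\Sigma$ is not constant, $\deg p=2$. The weight behaves like a power at infinity and all $y_n$ are square integrable, so $I$ is bounded.

By (iii), the closure of $-T$ on the span of the $y_n$ is a self-adjoint realization of $-T$. By (ii), its boundary conditions are separated. Test functions supported in a compact subinterval show that it is not bounded above, so $\Sigma$ has positive leading coefficient. By the min--max principle they also give $\lambda_n=O(n^2)$. For a semibounded realization with separated boundary conditions and discrete spectrum, the lowest eigenfunction has no zeros \cite[Section 14]{We87}.
\end{proof}

We now pass to the rational eigenfunctions $u_n=y_n/y_0$. We replace $T$ by $y_0^{-1}(T+\lambda_0)y_0$ and $W$ by $y_0^2W$. Then $T=pD_z^2+qD_z$, $\lambda_0=0$, $W$ is integrable, and (ii) gives
\begin{equation}\label{eq:int}
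pWu_n'=-\lambda_n\int_a^zWu_n .
\end{equation}
By Lemma~\ref{lem:basic}, $\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}\ge\delta$ for some $\delta>0$.

\begin{lem}\label{lem:end}
As $s=z-a\to0^+$, we have $p\sim p_0s^{2-m}$ and $W\sim Cs^\gamma$, with $m\ge1$ and $\gamma>-1$. Every $u_n$ is finite and non-zero at $a$. The same holds at $b$.
\end{lem}

\begin{proof}
Define $m\in\Z$ by $p\sim p_0s^{2-m}$. Since $W$ is integrable, there are two possibilities. Either $W\sim Cs^\gamma$ with $\gamma>-1$, and then we set $h=0$. Or $W'/W\sim w_0s^{-1-h}$ with $w_0>0$ and $h\ge1$. Put $\ell=m+h$.

If $u_n$, $n\ge1$, has order $j$ at $a$, then \eqref{eq:int} and l'H\^opital's rule give
\[
u_n'/u_n\sim-\lambda_nC_js^{\ell-1},
\]
where $C_j>0$ does not depend on $n$. If $j\ne0$, then $\ell=0$ and $j=-\lambda_nC_j<0$. Since $j$ is bounded below, this can happen for only finitely many $n$. So $j=0$ for some $n\ge1$. This forces $\ell\ge1$, and then $j=0$ for all $n$. We normalize $u_n(a)=1$.

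It remains to exclude $h\ge1$. In that case $Ts^j=p_0w_0\,j\,s^{j-\ell}(1+O(s))$ for $j\ge1$. By the recursion for the Taylor coefficients, the coefficient of $s^{\ell J}$ in $u_n$ is $f_J(\lambda_n)$, where $f_J$ is a polynomial of degree $J$ with leading coefficient
\begin{equation}\label{eq:lead}
(-p_0w_0\ell)^{-J}/J!\,.
\end{equation}
The function $u_n^2+pu_n'^2/\lambda_n$ tends to $1$ at $a$. Its derivative $(p'-2q)u_n'^2/\lambda_n$ is non-positive on an interval $(a,a+\varepsilon]$ independent of $n$. Thus $|u_n|\le1$ and $|u_n'|\le C\sqrt{\lambda_n}$ at $a+\varepsilon$. For small $\varepsilon$, Gronwall's inequality gives $|u_n|\le Ce^{C\sqrt{\lambda_n}}$ on the circle $|s|=\varepsilon$.

Cauchy's estimate now yields $|f_J(\lambda_n)|\le C^J$ for $0\le n\le J$. Moreover,
\[
\prod_{\substack{0\le i\le J\\ i\ne n}}|\lambda_n-\lambda_i|\ge\delta^{2J}\prod_{\substack{0\le i\le J\\ i\ne n}}|n^2-i^2|\ge\tfrac12\delta^{2J}J!^2 .
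\]
By Lagrange interpolation, the leading coefficient of $f_J$ is at most $C^J/J!^2$ in modulus, with a new constant $C$. This contradicts \eqref{eq:lead} for large $J$.
\end{proof}

By Lemma~\ref{lem:end}, the variable $\eta=\int_a^zp^{-1/2}$ has a bounded range. We multiply $T$ by a positive constant so that this range is $(0,\pi)$. From now until the end of Section~\ref{sec:jost}, primes and Wronskians refer to $\eta$. Put $\mu=p^{1/4}W^{1/2}$. As $\eta\to0$,
\begin{equation}\label{eq:alpha}
\mu\sim C\eta^{\alpha+1/2},\qquad \frac{\eta\mu'}{\mu}\to\alpha+\frac12,\qquad\text{where}\quad \alpha:=\frac{\gamma+1}m-1>-1 .
\end{equation}
The parameter $\beta$ is defined in the same way at $b$.

At infinity we have $p\sim-z^2/k^2$ and $\mu\sim Cz^{\gamma_0}$, for some real $k>0$ and $\gamma_0$. The function $\mu''/\mu$ is rational in $z$ and has a finite value $V_\infty$ at infinity. With $V=\mu''/\mu-V_\infty$ and $\psi=\mu u$, the equation $Tu=-\lambda u$ becomes
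\begin{equation}\label{eq:schr}
-\psi''+V\psi=\kappa^2\psi,\qquad \kappa^2=\lambda-V_\infty .
\end{equation}
Here $V=O(1/z)$ at infinity, $V=O(\eta^{-2})$ at $a$, and $V=O((\pi-\eta)^{-2})$ at $b$. Comparing leading terms at infinity, we see that $\psi_n=\mu u_n$ corresponds to
\begin{equation}\label{eq:kdeg}
\kappa=(\deg u_n+\gamma_0)/k .
\end{equation}
Put $\delta_a=\frac\pi2(\alpha+\frac12)$ and $\delta_b=\frac\pi2(\beta+\frac12)$, so that $\delta_a+\delta_b=\pi c$.

\begin{lem}\label{lem:F}
Equation \eqref{eq:schr} has non-zero solutions $F_a,F_b$ that are entire in $\kappa^2$ and real for real $\kappa^2$, with the following properties.
\begin{enumerate}
\item[(a)] For fixed $\eta\in(0,\pi)$, as $\kappa\to\infty$ in $\re\kappa\ge0$,
\begin{align*}
F_a&=\kappa^{-\alpha-1/2}\big(\cos(\kappa\eta-\delta_a)+o(e^{|\im\kappa|\eta})\big),\\
F_b&=\kappa^{-\beta-1/2}\big(\cos(\kappa(\pi-\eta)-\delta_b)+o(e^{|\im\kappa|(\pi-\eta)})\big).
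\end{align*}
These formulas may be differentiated once in $\eta$, with the error multiplied by $|\kappa|$.
\item[(b)] The Wronskian $\Delta=\Wr(F_a,F_b)$ vanishes exactly at the eigenvalues. At $\lambda_n$, the solution $F_b$ is a multiple of $\psi_n$, and $F_a=C\psi_n$ with $C$ independent of $n$.
\item[(c)] The number $k$ is an integer. After a shift of the index, the large positive zeros of $\Delta$ are $\kappa_n=n+c$. They are simple, and $\deg u_n-kn$ is eventually constant.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U_0=1$ and $U_{j+1}=\int_0^\eta\mu^{-2}\int_0\mu^2U_j$. By \eqref{eq:alpha} and induction,
\[
0\le U_j\le\frac{C^j\eta^{2j}}{j!\,(\alpha+1)_j},\qquad \lim_{\eta\to0}\frac{U_j}{\eta^{2j}}=\frac1{4^jj!\,(\alpha+1)_j},
\]
where the bound holds for $\eta$ bounded away from $\pi$. The corresponding statements hold for $U_j'$. Let $F_a$ be a constant multiple of $\mu\sum_j(-\lambda)^jU_j$.

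Fix a large $R$, and take $\eta=R/|\kappa|$ and $\zeta=\kappa\eta$. By dominated convergence, for a suitable choice of the constant, $\kappa^{\alpha+1/2}F_a$ and $\kappa^{\alpha-1/2}F_a'$ differ by $o(1)$ from the Bessel function $(\pi\zeta/2)^{1/2}J_\alpha(\zeta)$ and its derivative. These equal $\cos(\zeta-\delta_a)$ and its derivative, up to $O(e^{|\im\zeta|}/R)$. From $R/|\kappa|$ to a fixed point of $(0,\pi)$ we have $|\kappa|^{-1}\int|V|=O(1/R)$. Variation of constants and Gronwall's inequality give (a) with $O(1/R)$ in place of $o(1)$, for all large $|\kappa|$. Since $R$ is arbitrary, (a) follows. The solution $F_b$ is constructed in the same way.

By \eqref{eq:int}, $u_n$ solves the same Volterra equation as $\sum_j(-\lambda_n)^jU_j$, so the two coincide. The same applies at $b$. Conversely, suppose that $\Delta$ vanishes at $\lambda$. Then $u=F_a/\mu$ is bounded, and $\mu^2u'\to0$ at both ends. So $u$ is orthogonal to every $u_n$ with $\lambda_n\ne\lambda$, and by completeness $\lambda$ is an eigenvalue. This proves (b).

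By (a),
\begin{equation}\label{eq:Delta}
\Delta=\kappa^{-\alpha-\beta}\big(\sin\pi(\kappa-c)+o(e^{\pi|\im\kappa|})\big).
\end{equation}
By Rouch\'e's theorem, the large positive zeros are simple and of the form $n+c+o(1)$. By \eqref{eq:kdeg}, their consecutive differences lie in $k^{-1}\Z$. These differences tend to $1$, so they are eventually equal to $1$. This gives (c).
\end{proof}

From now on, eigenfunctions with large eigenvalue carry the index given by (c).

\section{Jost functions and proof of Theorem~\ref{thm:bochner}}\label{sec:jost}

The eigenvalues are now those of the Jacobi operator, with finitely many exceptions. This alone does not restrict $V$ very much. The further information comes from the fact that the $y_n$ are polynomials, and we extract it by continuing solutions from $I$ to $z=\infty$.

Let $S\subset\C$ consist of the zeros and poles of $p$, the poles of $q$ and the zeros of $y_0$. Call $\eta_0\in(0,\pi)$ \emph{admissible} if the inverse function $z(\eta)$ continues analytically along the whole half-line $\eta_0+it$, $t\ge0$, with values in $\C\setminus S$.

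\begin{lem}\label{lem:lines}
All but countably many $\eta_0$ are admissible. For these, $z(\eta_0+it)\to\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
The curve $z(\eta_0+it)$ has unit speed for the metric $|p|^{-1/2}|{\rm d}z|$, in which $\infty$ is at infinite distance. If it stops at a finite time, it converges to a point of $S$ at finite distance. Near such a point, $\eta-\mathrm{const}=\zeta^{m/2}$ for a local coordinate $\zeta$ and an integer $m\ge1$. So only finitely many curves $\re\eta=\mathrm{const}$ end there. Each of them, followed backwards, meets $I$ at most countably often. This proves the first claim.

Let $\eta_0$ be admissible. In this proof, normalize the real solutions $\psi_n$ by $\psi_n^2+\kappa_n^{-2}\psi_n'^2=1$ at $\eta_0$. For fixed $t>0$, the potential is bounded on the segment from $\eta_0$ to $\eta_0+it$, so
\[
|\psi_n(\eta_0+it)|\sim\tfrac12e^{\kappa_nt},\qquad n\to\infty .
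\]
On the other hand, $y_0\psi_n/\mu$ is a polynomial in $z$. Gronwall's inequality along a fixed path bounds it by $e^{C_R\kappa_n}$ on any large circle $|z|=R$. By the maximum principle, the same bound holds inside the circle. Hence $|z(\eta_0+it)|>R$ whenever $t>C_R$.
\end{proof}

Fix an admissible $\eta_0$. Near infinity, ${\rm d}\eta=\pm ikz^{-1}(1+O(1/z)){\rm d}z$. So along the half-line, $e^{i\eta/k}$ is a local coordinate at $z=\infty$, and $V$ is a convergent power series in it without constant term. The Frobenius method gives a solution
\[
g(\eta,\kappa)=e^{i\kappa\eta}\big(1+O(e^{i\eta/k})\big),
\]
which we continue down to $I$. It is meromorphic in $\kappa\in\C$, with poles only on the negative real axis, and $\Wr(g(-\kappa),g(\kappa))=2i\kappa$. Since $V$ is integrable along the half-line, the usual Volterra equation for the Jost solution gives
\begin{equation}\label{eq:g}
g(\eta_0,\kappa)=e^{i\kappa\eta_0}\big(1+O(\kappa^{-1})\big),\qquad g'(\eta_0,\kappa)=i\kappa e^{i\kappa\eta_0}\big(1+O(\kappa^{-1})\big),
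\end{equation}
uniformly in $\re\kappa\ge0$. Define the Jost functions $j_a,j_b$ by
\begin{equation}\label{eq:j}
\Wr(F_a,g)=ie^{i\delta_a}j_a(\kappa),\qquad \Wr(F_b,g)=ie^{i(\pi\kappa-\delta_b)}j_b(\kappa).
\end{equation}

We use Carlson's theorem \cite[Section 5.81]{Ti39} in the following form. Suppose that a function is holomorphic and $O(e^{\sigma|\kappa|})$ in $\re\kappa\ge0$, with $\sigma<\pi$, and that it vanishes at $n+c$ for all large $n$. Then it vanishes identically.

\begin{lem}\label{lem:jost}
The functions $j_a,j_b$ do not depend on $\eta_0$ and are real on the real axis. As $\kappa\to\infty$ in $\re\kappa\ge0$, we have $j_a\sim\kappa^{1/2-\alpha}$ and $j_b\sim\kappa^{1/2-\beta}$. Moreover,
\begin{equation}\label{eq:WH}
j_a(\kappa)j_b(-\kappa)\sin2\pi\kappa=-2\kappa\Delta\cos(\pi\kappa+\delta_a-\delta_b).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:F}(a) and \eqref{eq:g}, in $\re\kappa\ge0$ we have
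\begin{equation}\label{eq:jas}
\begin{aligned}
j_a&=\kappa^{1/2-\alpha}\big(1+o(e^{(|\im\kappa|-\im\kappa)\eta_0})\big),\\
j_b&=\kappa^{1/2-\beta}\big(1+o(e^{(|\im\kappa|+\im\kappa)(\pi-\eta_0)})\big).
\end{aligned}
\end{equation}
Let $l_n$ be the leading coefficient of $u_n$ at infinity. Since $u_n$ is rational and $\deg u_n-kn$ is constant, along the half-line we have $\psi_n\sim l_nC\epsilon^ne^{-i\kappa_n\eta}$. The non-zero constants $C$ and $\epsilon$ depend on $\eta_0$ but not on $n$. Thus
\[
\Wr(\psi_n,g(\kappa_n))=2i\kappa_nl_nC\epsilon^n .
\]
By Lemma~\ref{lem:F}(b), each of $j_a(\kappa_n)$ and $j_b(\kappa_n)$ is therefore the product of a geometric progression in $n$ and a real sequence independent of $\eta_0$.

Let $\tilde j_a$ come from another admissible point $\tilde\eta_0$. The ratio $j_a(\kappa_n)/\tilde j_a(\kappa_n)$ is a geometric progression, and it tends to $1$ by \eqref{eq:jas}. Hence it equals $1$. Put $\sigma=\max(\eta_0,\tilde\eta_0)<\pi$. By \eqref{eq:jas}, the function $e^{-i\sigma\kappa}(j_a-\tilde j_a)$ is bounded by a power of $|\kappa|$ times $e^{\sigma|\im\kappa|}$. Carlson's theorem gives $j_a=\tilde j_a$. The same argument, with the opposite sign in the exponential factor, applies to $j_b$.

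Likewise, $j_a(\kappa_n)/\overline{j_a(\kappa_n)}$ is a geometric progression that tends to $1$, so $j_a(\kappa_n)$ is real. Choose $\eta_0<\pi/2$ and apply Carlson's theorem to $j_a(\kappa)-\overline{j_a(\bar\kappa)}$. It follows that $j_a$ is real on the real axis. By \eqref{eq:jas}, $j_a\sim\kappa^{1/2-\alpha}$ for $\im\kappa\ge0$, and reflection gives the same for $\im\kappa\le0$. For $j_b$, choose $\eta_0>\pi/2$.

Every solution $F$ of \eqref{eq:schr} has the expansion
\begin{equation}\label{eq:exp}
2i\kappa F=\Wr(F,g(\kappa))\,g(-\kappa)-\Wr(F,g(-\kappa))\,g(\kappa).
\end{equation}
We apply this to $F_a$ and $F_b$, which are even in $\kappa$, and obtain
\[
-2i\kappa\Delta e^{-i(\pi\kappa+\delta_a-\delta_b)}=j_a(-\kappa)j_b(\kappa)-e^{-2\pi i\kappa}j_a(\kappa)j_b(-\kappa).
\]
Taking imaginary parts for real $\kappa$ gives \eqref{eq:WH}.
\end{proof}

Everything above applies in particular to the Jacobi polynomials $P_n^{(\alpha,\beta)}(x)$, with $x=\cos\eta$. We mark the corresponding objects with a superscript $0$. Put $f_a=F_a/\mu$ and $f_b=F_b/\mu$. The functions $f_a^0,f_b^0$ solve $T_0f=(c^2-\kappa^2)f$, and they are holomorphic at $x=1$ and $x=-1$, respectively.

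\begin{prop}\label{prop:L}
There are a differential operator $L$ with coefficients analytic on $I$ and non-zero polynomials $Q_a,Q_b$ such that, for all $\kappa$,
\begin{equation}\label{eq:L}
Lf_a^0=Q_a(\kappa^2)f_a,\qquad Lf_b^0=Q_b(\kappa^2)f_b .
\end{equation}
The operator satisfies $(T+V_\infty+c^2)L=LT_0$. There is no $\lambda$ for which $L$ annihilates all of $\ker(T_0-\lambda)$.
\end{prop}

\begin{proof}
The functions $\Delta$ and $\Delta^0$ are entire of order $1/2$ in $\kappa^2$, and they have the same zeros with finitely many exceptions. By Hadamard's theorem and \eqref{eq:Delta}, $\Delta/\Delta^0$ is a rational function of $\kappa^2$ that tends to $1$ at infinity. Put $\rho_a=j_a/j_a^0$ and $\rho_b=j_b/j_b^0$. By \eqref{eq:WH},
\[
\rho_a(\kappa)\rho_b(-\kappa)=\Delta/\Delta^0 .
\]
Both $\rho_a$ and $\rho_b$ are meromorphic in $\C$ and tend to $1$ in the closed right half-plane. By the last identity they tend to $1$ in the left half-plane too. Hence they are rational. The same identity shows that $\rho_a/\rho_b$ is even.

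Let $M$ be the linear map between the two solution spaces given by
\[
MF_a^0=F_a,\qquad MF_b^0=(\rho_a/\rho_b)F_b .
\]
Let $\cM(\eta,\kappa)$ be the matrix that sends $(\psi,\psi')\tr$ to $(M\psi,(M\psi)')\tr$ at the point $\eta$. It is even and meromorphic in $\kappa$, and real for real $\kappa$.

Let $\eta_0$ be admissible. By \eqref{eq:j} and \eqref{eq:exp}, $Mg^0(\kappa)=\rho_a(-\kappa)g(\kappa)$. Since $M$ is real, the same relation holds for the conjugate solutions $g^*(\eta,\kappa)=\overline{g(\eta,\bar\kappa)}$. Therefore
\[
\cM=\rho_a(-\kappa)\begin{pmatrix}g&g^*\\ g'&g^{*\prime}\end{pmatrix}\begin{pmatrix}g^0&g^{0*}\\ g^{0\prime}&g^{0*\prime}\end{pmatrix}^{-1}.
\]
When we insert \eqref{eq:g}, the exponentials cancel. So $\cM(\eta_0,\kappa)=O(|\kappa|)$ for large $\kappa$ with $\re\kappa\ge0$, and by evenness for all large $\kappa$. Thus $\cM(\eta_0,\cdot)$ is rational in $\kappa^2$.

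The poles of $\cM$ and their orders do not depend on $\eta$, because the transfer matrices of both equations are entire in $\kappa$ with determinant $1$. Let $Q_a(\kappa^2)$ be a polynomial of least degree that clears them. Then $Q_a\cM$ is a polynomial in $\kappa^2$ of degree at most $\deg Q_a$ at every admissible point, and by continuity at every point. For solutions of $T_0f=(c^2-\kappa^2)f$, its first row gives
\[
Q_a(\kappa^2)\mu^{-1}M(\mu^0f)=\sum_j\kappa^{2j}\big(A_jf+B_jD_xf\big),
\]
where the sum is finite and $A_j,B_j$ are analytic on $I$.

Define $L=\sum_j(A_j+B_jD_x)(c^2-T_0)^j$. Then \eqref{eq:L} holds with $Q_b=Q_a\rho_a/\rho_b$. This rational function has no poles, since $Lf_b^0$ is entire in $\kappa$. The operator $(T+V_\infty+c^2)L-LT_0$ annihilates $f_a^0$ for all $\kappa$, so it is zero. If $L$ annihilated a whole eigenspace, then both $Q_a\cM$ and $Q_a$ would vanish at that value of $\kappa^2$, contrary to minimality.
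\end{proof}

It remains to show that these analytic objects are rational. Let $\cK\subset\C(z)$ be the field generated by all the $u_n$, and let $\cF\supset\cK$ be the field of functions meromorphic near $I$.

\begin{prop}\label{prop:alg}
The function $x=\cos\eta$ is a polynomial $\phi(z)$ of degree $k$ and belongs to $\cK$. The coefficients of $L$, written in terms of $D_x$, belong to $\cK$.
\end{prop}

\begin{proof}
Put $\hat P_n=P_n/P_n(1)$. By \eqref{eq:L}, for large $n$,
\begin{equation}\label{eq:un}
L\hat P_n=CQ_a(\kappa_n^2)u_n .
\end{equation}
The functions $\hat P_{n+1}$ and $D_x\hat P_{n+1}$ are combinations of $\hat P_n$ and $D_x\hat P_n$ with coefficients rational in $x$ and $n$ \cite[Section 4.5]{Sz}. Hence $u_n,u_{n+1},u_{n+2}$ are combinations of these two functions with coefficients in $\cF(n)$. So there is a non-trivial relation
\[
E_0(n)u_n+E_1(n)u_{n+1}+E_2(n)u_{n+2}=0,\qquad E_j\in\cF[n],
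\]
valid for all large $n$. Apply to it a $\cK$-linear map $\cF\to\cK$ that does not annihilate all the coefficients of the $E_j$. We may then assume $E_j\in\cK[n]$.

Let $e_0,e_1,e_2\in\cK$ be the coefficients of the highest power of $n$ that occurs. By Lemma~\ref{lem:F}, away from their poles,
\[
\sum_{j=0}^2e_j\cos\big((n+j+c)\eta-\delta_a\big)\to0,\qquad n\to\infty .
\]
Since $0<\eta<\pi$, the coefficients of $e^{in\eta}$ and $e^{-in\eta}$ in this sum both vanish. Thus $e^{\pm i\eta}$ are the two roots of $e_0+e_1X+e_2X^2$, and $x=-e_1/(2e_2)\in\cK$.

Now apply a $\cK$-linear projection $\cF\to\cK$ to the coefficients of $L$. By \eqref{eq:un}, the resulting operator agrees with $L$ on infinitely many $\hat P_n$, so it equals $L$.

Suppose that $x=\phi(z)$ has a finite pole $z_1$. Then $\hat P_n\circ\phi$ has a pole of order at least $n$ there. The operator $L$ shifts the order of a function at $z_1$ by a fixed integer, except for finitely many values of that order. So the $u_n$ would have poles of unbounded order at $z_1$, which is false. Hence $\phi$ is a polynomial. The identity $p\,\phi_z^2=1-\phi^2$ gives $\deg\phi=k$.
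\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bochner}]
The polynomial $\phi=\cos\eta$ is real and maps $I$ diffeomorphically onto $(-1,1)$. In the original gauge, the required operator is $y_0L$, by Propositions~\ref{prop:L} and~\ref{prop:alg} and \eqref{eq:un}. The statement on degrees is Lemma~\ref{lem:F}(c).
\end{proof}

\section{Primitive systems and proof of Theorem~\ref{thm:list}}\label{sec:prim}

By Lemma~\ref{lem:luroth}, $\cK=\C(\chi)$ for a real polynomial $\chi$. By Proposition~\ref{prop:alg}, $\phi$ is a polynomial in $\chi$, so $\chi$ is a diffeomorphism on $I$. The intertwining relation shows that $T$, written in the variable $\chi$, has rational coefficients, and its leading coefficient has degree $2$. As functions of $\chi$, the $u_n$ have a common denominator without zeros in $\chi(I)$. Their numerators form a primitive system of Jacobi type with the same $\eta$, $\alpha$ and $\beta$, and $\{y_n\}$ is its pull-back.

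We may therefore assume $\cK=\C(z)$. If $k=1$, then in the variable $x$ we have $p=1-x^2$, and only finitely many degrees are missing. This is an exceptional Jacobi family.

In the general case, write $L=\sigma L_1$, with $L_1$ monic in $D_x$. Let $\cK_1\subset\cK$ be generated by $x$ and the coefficients of $L_1$. The operator $T_1=\sigma^{-1}(T+V_\infty+c^2)\sigma$ satisfies $T_1L_1=L_1T_0$, so its coefficients lie in $\cK_1$. Its eigenfunctions $v_n=u_n/\sigma$ generate $\cK$ over $\cK_1$. We shall use two facts.
\begin{enumerate}
\item[(F1)] Every field between $\C(x)$ and $\C(z)$ is generated by a polynomial in $z$, so every extension between two such fields is totally ramified at infinity. If such an extension is Galois and non-trivial, it is therefore cyclic. By the Riemann--Hurwitz formula it then has exactly one finite branch point.
\item[(F2)] Each $v_n$ equals $L_1f$ for a generalized eigenfunction $f$ of $T_0$ that is holomorphic at $x=1$. It also equals $L_1\tilde f$ for one that is holomorphic at $x=-1$. This follows by differentiating \eqref{eq:L} with respect to $\kappa^2$ at the eigenvalue.
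\end{enumerate}

\begin{prop}\label{prop:cheb}
If $\alpha$ and $\beta$ are both half-integers, then {\rm(C)} holds.
\end{prop}

\begin{proof}
For every $\lambda$, the local monodromies of $T_0-\lambda$ at $\pm1$ are involutions. By differentiation in $\lambda$, they also act as involutions on generalized eigenfunctions. The kernel of $L_1$ is $T_0$-invariant, so the coefficients of $L_1$ are rational expressions in generalized eigenfunctions and their derivatives. By (F2), so are the $v_n$. Hence $z$, as a function of $x$, has finite branch points only over $\pm1$, with ramification index at most $2$.

This means that $\phi_z^2$ divides $1-\phi^2$, and that the quotient is a quadratic polynomial with simple zeros. After an affine change of variable, $k^2(1-\phi^2)=(1-z^2)\phi_z^2$. The non-constant polynomial solutions of this equation are $\pm\cos(k\arccos z)$.
\end{proof}

For the rest of this section, $\alpha$ and $\beta$ are not both half-integers.

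\begin{lem}\label{lem:group}
Let $\xi$ be a polynomial in $z$ with $x\in\C(\xi)$. Consider a second-order linear equation over $\C(\xi)$ whose monodromy is trivial at all finite points except possibly $\xi_1$ and $\xi_2$. Suppose that the ratios of the monodromy eigenvalues at these points are $e^{2\pi i\alpha_1}$ and $e^{2\pi i\alpha_2}$, where $\alpha_1,\alpha_2$ are not both half-integers. Let $f$ be a solution such that $\omega=f_\xi/f$ lies in $\cK$ and has degree $d\ge2$ over $\C(\xi)$. Then, after possibly exchanging the two points,
\[
\C(\xi,\omega)=\C\big((\xi-\xi_1)^{1/d}\big),
\]
$\alpha_1$ has denominator $d$, and either $d=2$ or $\alpha_2\in\Z$.
\end{lem}

\begin{proof}
Let $G\subset\mathrm{PGL}_2(\C)$ be the projective monodromy group, generated by the loops $\gamma_1,\gamma_2$. The conjugates of $\omega$ correspond to a $G$-orbit of $d$ points in $\mathbb P^1$. By (F1), $\gamma_\infty=(\gamma_1\gamma_2)^{-1}$ permutes these points cyclically.

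Suppose that $d\ge3$. Then $G$ acts faithfully on the orbit, so $G$ is finite and $\gamma_\infty$ has order $d$. Point stabilizers are cyclic, so $|G|$ is a product of the orders of two elements. This excludes $A_4$, $S_4$ and $A_5$, whose elements have order at most $3$, $4$ and $5$, respectively. If $G$ were dihedral, $\gamma_\infty$ would be a rotation and $\gamma_1,\gamma_2$ would both be reflections, contrary to the hypothesis. So $G$ is cyclic, and $\C(\xi,\omega)$ is Galois over $\C(\xi)$. For $d=2$ it is Galois trivially.

By (F1) there is a single finite branch point, say $\xi_1$. Then $\gamma_1$ permutes the orbit cyclically and has order $d$ in $G$. The element $\gamma_2$ fixes the $d$ points, so it is trivial if $d\ge3$.
\end{proof}

\begin{prop}\label{prop:K1}
Up to reflection, either $\cK_1=\C(x)$, or $\cK_1=\C(\xi)$ with $\xi=((1-x)/2)^{1/d}$. In the second case $d\ge2$ is the denominator of $\alpha$, and either $d=2$ or $\beta\in\Z$.
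\end{prop}

\begin{proof}
Decompose $\ker L_1$ into generalized eigenspaces $N_\lambda$ of $T_0$. By the last statement of Proposition~\ref{prop:L}, each $N_\lambda$ is a single Jordan block. Choose a basis $f_0,\dots,f_{J-1}$ with $(T_0-\lambda)f_j=f_{j-1}$ and $f_{-1}=0$, and define $\omega_j$ by
\[
D_x\log\sum_jf_j\varepsilon^j\equiv\sum_j\omega_j\varepsilon^j\pmod{\varepsilon^J}.
\]
The $\omega_j$ depend only on $N_\lambda$, and they determine it. So an element of the differential Galois group fixes $L_1$ if and only if it fixes all the $\omega_j$, for all $\lambda$. By the Galois correspondence \cite[Chapter 1]{PS03}, $\cK_1$ is the compositum of the fields $\cK_\lambda=\C(x,\omega_0,\dots,\omega_{J-1})$.

Fix $\lambda$, and put $H=1/\big((1-x^2)wf_0^2\big)$. Expanding the Riccati equation in $\varepsilon$ gives
\[
D_x\omega_j-(D_x\log H)\,\omega_j\in E:=\C(x,\omega_0,\dots,\omega_{j-1}),\qquad j\ge1 .
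\]
The normalized trace of $\omega_j$ over $E$ satisfies the same equation, so it differs from $\omega_j$ by a constant multiple of $H$. Hence $\cK_\lambda$ is either $\C(x,\omega_0)$ or $\C(x,\omega_0,H)$.

Suppose first that $\omega_0\in\C(x)$ and $\cK_\lambda\ne\C(x)$. The local exponents of $f_0$ show that $H\in(1-x)^{\pm\alpha}(1+x)^{\pm\beta}\C(x)$. The extension $\cK_\lambda=\C(x,H)$ is cyclic, so by (F1) it has one finite branch point. Thus one of $\alpha,\beta$ is an integer, and $\cK_\lambda$ has the stated form.

Suppose next that $\omega_0$ has degree $d\ge2$. By Lemma~\ref{lem:group}, $\C(x,\omega_0)$ has the stated form. If $H\in\cK$, let $\tilde\omega_0=D_x\log\tilde f_0$ be another conjugate of $\omega_0$. The Wronskian identity gives $\tilde f_0/f_0=CH/(\tilde\omega_0-\omega_0)$. So $\C(x,\omega_0,H)=\C(x,\tilde f_0/f_0)$ is Galois over $\C(x)$, and its group is the projective monodromy group $G$. By (F1), $G$ is cyclic. It therefore acts freely on the orbit of $d$ points, so $|G|=d$ and $H\in\C(x,\omega_0)$.

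Thus every non-trivial $\cK_\lambda$ is the field in the statement or its reflection. If both occurred, neither $\alpha$ nor $\beta$ would be an integer, and both would be half-integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Proposition~\ref{prop:cheb}, we may assume that $\alpha,\beta$ are not both half-integers. If $\cK_1=\C(x)$, then by (F2) each $v_n$ is fixed by the loops around $1$ and $-1$. So $v_n\in\C(x)$ and $k=1$.

Otherwise $\cK_1=\C(\xi)$ as in Proposition~\ref{prop:K1}, and $I$ corresponds to $0<\xi<1$. For generic $\lambda$, the operator $L_1$ identifies the monodromies of $T_0-\lambda$ and $T_1-\lambda$ in the $\xi$-plane. So the monodromy of $T_1-\lambda$ is trivial at all finite points with $\xi^d\ne1$. This includes $\xi=0$, because $\alpha\notin\Z$ and $d\alpha\in\Z$. At the points $\xi^d=1$, the eigenvalues are $1$ and $e^{-2\pi i\beta}$. By continuity, these statements hold for every $\lambda$.

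If $\beta\in\Z$, the local monodromies are unipotent, so they fix every vector with a finite orbit. Hence the algebraic function $v_n$ has no finite branch points. Therefore $\cK=\C(\xi)$, which is case (P).

If $\beta\notin\Z$, then $d=2$ and $2\beta\notin\Z$. Lemma~\ref{lem:group}, with $\alpha_1=\alpha_2=\beta$, shows that $D_\xi\log v_n\in\C(\xi)$. So $v_n$ is an eigenvector of the loops around $\xi=\pm1$, and by (F2) the loop around $\xi=1$ fixes it. Thus $v_n$ lies in $\C(\xi)$ or in $(1+\xi)^{-\beta}\C(\xi)$. Consequently $\cK=\C((1+\xi)^{1/l})$, where $l=1$ or $l$ is the denominator of $\beta$. Since $x=1-2\xi^2$, this is case (G).

The existence statements are proved in the next section.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The power family}
In Theorem~\ref{thm:fam}, each $\pi_i$ is a non-zero multiple of $P_i$ at $x=\pm1$. So these systems have parameters $\alpha,\beta$ and $\phi=1-2z^k$. This realizes case (P) for every pair allowed there.

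If $\alpha=1/k-1$ and $\beta=0$, the weight is a constant multiple of $\tau^{-2}{\rm d}z$, as for exceptional Legendre polynomials. For instance, take $k=3$ and $\bm=(0)$, and rescale the parameter. Then
\[
\tau=1+t(1-z),\qquad T=\tau^2D_z\,\frac{1-z^3}{z\,\tau^2}\,D_z,\qquad t>-1,\quad t\neq0 .
\]
The first eigenfunctions are $y_0=1$ and
\[
y_1=(1+t)(4z^3-1)-3tz^4,\qquad Ty_1=-12y_1 .
\]
The system is an orthogonal basis of $\rL^2((0,1),\tau^{-2}{\rm d}z)$, with degrees $0,4,7,10,\dots$. Thus the condition on the degrees in \cite[Definition 1.3]{GFGM21} does not follow from the other three.

\subsection{The Gegenbauer family}
Let $\vartheta>0$, $\epsilon=\pm1$ and $A=(1-\epsilon\xi)D_\xi-\epsilon\vartheta$. The operator $A$ maps $P_n^{(\vartheta,\vartheta)}$ to a non-zero multiple of $P_n^{(\vartheta-\epsilon,\vartheta+\epsilon)}$. Consider the latter polynomials for odd $n$, on $0<\xi<1$, with their usual weight
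\[
W=(1-\epsilon\xi)^{\vartheta-1}(1+\epsilon\xi)^{\vartheta+1}.
\]
They all satisfy $y'(0)=-\epsilon(\vartheta+1)y(0)$, so they are orthogonal on $(0,1)$.

Let $f\in\rL^2((0,1),W{\rm d}\xi)$ be orthogonal to all of them. Then
\[
\int_0^1(1+\epsilon\xi)^{\vartheta+1}f\cdot\big((1-\epsilon\xi)^\vartheta y\big)'\,{\rm d}\xi=0
\]
for all odd polynomials $y$. By approximation in $C^1$, this holds for all $y\in C_c^\infty(0,1)$. Hence $f$ is a multiple of $f_*=(1+\epsilon\xi)^{-\vartheta-1}$, which is an eigenfunction with the same boundary condition at $0$.

For $\epsilon=-1$, the function $f_*$ is not square integrable. So $\{P_{2n+1}^{(\vartheta+1,\vartheta-1)}\}$ is complete on $(0,1)$. For $\epsilon=1$ we must add $f_*$. If $\vartheta$ is rational with denominator $l$, the substitution $\xi=z^l-1$ then gives the polynomial system
\[
1,\qquad z^{l(\vartheta+1)}P_{2n+1}^{(\vartheta-1,\vartheta+1)}(z^l-1),\quad n\in\Nz,\qquad 1<z<2^{1/l}.
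\]
In both cases $x=1-2\xi^2$, $\alpha=-1/2$ and $\beta=\vartheta-\epsilon$. The ratio $A[\xi^3]/A[\xi]$ has a single finite pole, at $\epsilon/(1+\vartheta)$, so it is not even. Hence $\xi\in\cK$, and both systems are primitive. They realize case (G) for $l=1$ and for all $l\ge3$. With $\epsilon=-1$ and $\vartheta=1/2$, we obtain case (C) for $k=2$.

\subsection{The Chebyshev family}
Let $k\ge3$ and $z=\cos\theta$, $0<\theta<\pi/k$. Put
\[
\psi_0=\frac1{\cos\theta},\qquad \psi_n=\cos\theta\,D_\theta\frac{\sin kn\theta}{\cos\theta},\quad n\ge1 .
\]
These are eigenfunctions of $-D_\theta^2+2/\cos^2\theta$, with eigenvalues $1$ and $k^2n^2$. They satisfy $\psi'=\psi\tan\theta$ at both ends. The functions $\sin kn\theta$ span a dense subspace of $H_0^1(0,\pi/k)$. So if $f$ is orthogonal to all $\psi_n$ with $n\ge1$, then $f\cos\theta$ is constant. Hence $\{\psi_n\}_{n\ge0}$ is complete.

The functions $y_n=\psi_n\cos\theta$ are polynomials in $z$, namely $y_0=1$ and
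\[
y_n=kn\cos\theta\cos kn\theta+\sin\theta\sin kn\theta,\qquad \deg y_n=kn+1 .
\]
They form a polynomial Sturm--Liouville system on $(\cos(\pi/k),1)$, with
\[
T=(1-z^2)D_z^2+\Big(z-\frac2z\Big)D_z,\qquad W=\frac1{z^2\sqrt{1-z^2}} .
\]
The system is primitive by Lemma~\ref{lem:luroth}, and $\alpha=\beta=-1/2$. This realizes case (C) for every $k\ge3$ and completes the proof of Theorem~\ref{thm:list}.

\section{Summary}
Exceptional families and their pull-backs do not exhaust the Sturm--Liouville problems with a complete set of polynomial eigenfunctions. The multi-parameter Legendre construction extends to every rational $\alpha>-1$, and for non-integer $\alpha$ it gives primitive systems with infinitely many missing degrees. The Darboux description nevertheless survives for all systems of Jacobi type, provided the transformations are performed after a polynomial substitution. The substitutions that are needed form the three families of Theorem~\ref{thm:list}.

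Two questions are left open. The first is to enumerate the Darboux chains in cases (P), (G) and (C), as \cite{GFGM24} does for $k=1$. The second is the analogue of Theorem~\ref{thm:bochner} for weights with an exponential factor. There infinity is an irregular singular point, and the argument of Section~\ref{sec:jost} does not apply as it stands.

\end{document}
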